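\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Diffusion-wave equations generated by L\'evy processes]
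{An $L_q(L_p)$-theory for diffusion-wave equations generated by L\'evy processes without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove maximal $L_q(L_p)$-regularity ($1<p,q<\infty$) for $\partial_t^\alpha u=\cL u+f$ in the whole range $0<\alpha<2$. Here $\cL$ is a symmetric L\'evy operator whose L\'evy measure is comparable to an arbitrary rotation invariant one (unimodal if $d=1$). No scaling, smoothness or lower bound on the intensity of small jumps is required. In the unimodal case, all Muckenhoupt weights in space and time are allowed. For nonsymmetric kernels we find the sharp range of $\alpha$.
Some structure of the kernel is necessary. We exhibit a symmetric L\'evy operator for which the estimate holds if and only if $\alpha<2-\frac2\pi\arcsin|1-\frac2p|$. Above this order, the size of the symbol alone guarantees the estimate if and only if it satisfies the weak lower scaling condition.
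\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Caputo derivative $\partial_t^\alpha$ models trapping of particles when $\alpha<1$ and wave propagation in viscoelastic media when $1<\alpha<2$. Long jumps are modelled by the generator $\cL$ of a L\'evy process. This article concerns the equation
\begin{equation}\label{eq}
\partial_t^\alpha u=\cL u+f,\quad t>0;\qquad u(0,\cdot)=0,\quad 1_{\alpha>1}\partial_tu(0,\cdot)=0,
\end{equation}
and the estimate of $\partial_t^\alpha u$ and $\cL u$ by $f$ in $L_q(L_p)$.

For second order operators the theory is available for every $\alpha\in(0,2)$, also with weights; see \cite{KKL,HKP,DL}. For nonlocal operators, Kim, Park and Ryu \cite{KPR} treated $\alpha\in(0,1)$ and subordinate Brownian motions whose exponent $\psi$ has the weak lower scaling property
\begin{equation}\label{wls}
\frac{\psi(R)}{\psi(r)}\ge c\Big(\frac Rr\Big)^{\delta},\qquad 0<r\le R<\infty\quad(c,\delta>0).
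\end{equation}
Kang and Park \cite[main theorem]{KP} went beyond \eqref{wls}. They allowed $\alpha\in(0,1)$ and isotropic unimodal kernels $J(r)\asymp r^{-d}\ell(r^{-1})$ with $\ell$ slowly varying at infinity. Their proof uses heat kernel bounds, and it needs differentiability of $J$, monotonicity of $-J'(r)/r$, and several growth conditions on $\ell$. The case $\alpha=1$ is studied in \cite{KP2}. Under scaling conditions, later works cover anisotropic operators \cite{CKPS}, singular measures \cite{DR1}, and Muckenhoupt weights \cite{YZ,DR2,CKP}; several of them allow variable coefficients. All these results on nonlocal operators have $\alpha\le1$.

Abstract operator theory gives more in unweighted spaces. Maximal regularity follows once $-\cL$ is $R$-sectorial of angle less than $\pi-\alpha\pi/2$ (see \cite{Pr,Za,We}). By \cite{HP,KW}, this holds for every L\'evy operator if $\alpha<1$. If $\cL$ is symmetric, the theorem of Carbonaro and Dragi\v cevi\'c \cite{CD} extends the range to
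\begin{equation}\label{ap}
\alpha<\alpha_p:=2-\frac2\pi\arcsin\Big|1-\frac2p\Big|.
\end{equation}
Note that $\alpha_p\to1$ as $p\to1$ or $p\to\infty$. For smooth symbols, such as those of subordinate Brownian motions, one can pass $\alpha_p$ by Mikhlin's theorem. For rough kernels, to our knowledge, \eqref{ap} is the best range known.

We obtain the following.
\begin{itemize}
\item[(1)] The estimate holds for all $\alpha\in(0,2)$ and $p,q\in(1,\infty)$ if $\cL$ is symmetric and its L\'evy measure is comparable to any isotropic one, unimodal if $d=1$. In the unimodal case all Muckenhoupt weights are allowed. Thus the main theorem of \cite{KP} holds for $0<\alpha<2$, with weights, with a measurable coefficient in the kernel, and with no condition on $J$ besides monotonicity (Corollary \ref{cor}).
\item[(2)] For nonsymmetric kernels the sharp range is $\alpha<2-\frac2\pi\sup|\arg\psi|$, whatever $p$ and $q$ are (Theorem \ref{main}).
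\item[(3)] The natural extension of (1) to all symmetric L\'evy operators is false: for that class \eqref{ap} is optimal, endpoint included. For $\alpha>\alpha_p$, condition \eqref{wls} is necessary and sufficient for a criterion involving only the size of the symbol (Theorem \ref{sharp}).
\end{itemize}
Our operators do not depend on $(t,x)$, so the results on variable coefficients quoted above are not contained in ours.

We use no heat kernel bounds. We average $\psi$ over frequencies at distance $1/r$. The averaged symbol $\psi_r$ is smooth and takes values in the same sector as $\psi$, and $-r\partial_r\psi_r$ is the symbol of a positive measure. Integrating in $r$ expresses the resolvent through these measures and through squares of resolvents localized at scale $r$. This formula lets us move a bound from $L_2$ to $L_p$ in finitely many steps.

Several ideas are borrowed. The formula is a continuous form of Meyer's telescoping \cite{Me}. The bootstrap in $p$ and the use of Fourier decay follow \cite{NSW,DRdF}, and local estimates replace kernel bounds as in \cite{BK}. For (3), it is classical that singular measures can have unexpected $L_p$ spectra \cite{Zf}. The angle in \eqref{ap} is that of the numerical range \cite{LP}, and it is known to be optimal for the Ornstein--Uhlenbeck operator \cite{GMMST}. We realize it for a convolution semigroup by taking tensor powers.

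We close the introduction with notation. Put $\Sigma_\vartheta:=\{z\in\bC\setminus\{0\}:|\arg z|\le\vartheta\}$ and $S_j:=\{y\in\bR^d:2^{j-1}<|y|\le2^j\}$. The ball of radius $r$ about $0$ is $B_r$, the Schwartz class is $\cS$, and $D^k$ is any derivative of order $k$. The Fourier multiplier with symbol $m$ is $m(D)$. A finite measure $\mu$, or a density, acts by
$$
\mu f(x):=\int f(x+y)\,\mu(dy),\qquad\text{with symbol}\quad\check\mu(\xi):=\int e^{i\xi\cdot y}\mu(dy).
$$
We write $A_p$ for the Muckenhoupt class, $L_p(w):=L_p(\bR^d,w\,dx)$, and $\|\cdot\|_p$ for the unweighted norm. Functions are complex valued, $f\asymp g$ means that $f/g$ lies between positive constants, and $C$ may change at each occurrence.

\section{Main results}

Let $Q$ be a nonnegative definite matrix, $b_0\in\bR^d$, and $\nu$ a L\'evy measure. For $u\in\cS$ set
$$
\cL u(x):=\tr(QD^2u)+b_0\cdot\nabla u+\int\big(u(x+y)-u(x)-\nabla u(x)\cdot y1_{|y|\le1}\big)\nu(dy).
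$$
Then $\cL=-\psi(D)$, where
$$
\psi(\xi)=\xi\cdot Q\xi-ib_0\cdot\xi+\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y1_{|y|\le1}\big)\nu(dy).
$$
We call $\cL$ \emph{symmetric} if $\psi$ is real. A measure is \emph{isotropic} if it is rotation invariant (even, if $d=1$), and \emph{isotropic unimodal} if it equals $J(|y|)dy$ with $J$ nonincreasing.

\begin{assumption}\label{A1}
There are numbers $\beta_j\ge0$ and probability measures $\sigma_j$ on $S_j$ ($j\in\bZ$) such that $\nu\le\sum_j\beta_j\sigma_j$, the function
$$
h(r):=r^{-2}\tr Q+\sum_{j\in\bZ}\beta_j\,(1\wedge4^jr^{-2}),\qquad r>0,
$$
is finite and positive, and for some $\kappa_1>0$
$$
\re\psi(\xi)\ge\kappa_1h(1/|\xi|)\quad(\xi\ne0),\qquad\omega:=\sup_{\xi\ne0}|\arg\psi(\xi)|<\frac\pi2 .
$$
\end{assumption}

\begin{assumption}\label{A2}
For some $\delta\in(0,1]$ and $\kappa_2\ge1$, one of the following holds:
\begin{itemize}
\item[(a)] $|\check\sigma_j(\xi)|\le\kappa_2(2^j|\xi|)^{-\delta}$ for all $j$ and $\xi$;
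\item[(b)] $h(R)\le\kappa_2(r/R)^\delta h(r)$ for $0<r\le R$;
\item[(c)] each $\sigma_j$ is the normalized Lebesgue measure on $S_j$.
\end{itemize}
\end{assumption}

Condition (c) is a special case of (a). Neither restricts the sequence $\beta_j$, and both concern only a majorant of $\nu$.

Let $p,q\in(1,\infty)$ and $w=(w_1,w_2)$, where $w_2\in A_q(\bR)$. We take $w_1=1$, except that under (c) we allow any $w_1\in A_p(\bR^d)$. If $w_1=1$, then $\cL$ also denotes the generator of the transition semigroup on $L_p$. In the weighted case it denotes the closed extension with resolvent $(\lambda+\psi)^{-1}(D)$, constructed in Section \ref{sec5}.

The space $H_p^{\psi,\gamma}(w_1)$ is the domain of $(1-\cL)^{\gamma/2}$ if $\gamma\ge0$, and the completion of $L_p(w_1)$ if $\gamma<0$. Its norm is $\|(1-\cL)^{\gamma/2}u\|_{L_p(w_1)}$. Put
$$
\bH^{\psi,\gamma}_{q,p}(w,T):=L_q\big((0,T),w_2dt;H_p^{\psi,\gamma}(w_1)\big),\qquad\bL_{q,p}(w,T):=\bH^{\psi,0}_{q,p}(w,T),
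$$
and $I^\alpha g(t):=\Gamma(\alpha)^{-1}\int_0^t(t-s)^{\alpha-1}g(s)ds$. We omit $w$ when $w_1=w_2=1$.

\begin{definition}
We write $u\in\bH^{\alpha,\psi,\gamma+2}_{q,p,0}(w,T)$ if $u\in\bH^{\psi,\gamma+2}_{q,p}(w,T)$ and $u=I^\alpha g$ for some $g\in\bH^{\psi,\gamma}_{q,p}(w,T)$. We set $\partial_t^\alpha u:=g$. The norm of $u$ is the sum of the norms of $u$ and $g$ in these two spaces.
\end{definition}

This definition contains the initial conditions in \eqref{eq}. For $\alpha<1$ and no weights it gives the solution space of \cite{KP}, as one sees by mollifying in $x$ and one-sidedly in $t$. In discussing sharpness we use the unweighted a priori estimate
\begin{equation}\label{MR}
\|\partial_t^\alpha u\|_{\bL_{q,p}(T)}\le N\|\partial_t^\alpha u-\cL u\|_{\bL_{q,p}(T)}\qquad\text{for all }u\in\bH^{\alpha,\psi,2}_{q,p,0}(T).
\end{equation}
By the open mapping theorem, \eqref{MR} is necessary for the unique solvability of \eqref{eq} with arbitrary $f\in\bL_{q,p}(T)$.

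\begin{theorem}\label{main}
Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $p,q,w$ be as above, $\gamma\in\bR$, $T\in(0,\infty)$, and
$$
0<\alpha<2-\frac{2\omega}\pi .
$$
Then for every $f\in\bH^{\psi,\gamma}_{q,p}(w,T)$, equation \eqref{eq} has exactly one solution $u$ in $\bH^{\alpha,\psi,\gamma+2}_{q,p,0}(w,T)$, and
\begin{align}
\|\partial_t^\alpha u\|_{\bH^{\psi,\gamma}_{q,p}(w,T)}+\|\cL u\|_{\bH^{\psi,\gamma}_{q,p}(w,T)}&\le C\|f\|_{\bH^{\psi,\gamma}_{q,p}(w,T)},\label{est1}\\
\|u\|_{\bH^{\alpha,\psi,\gamma+2}_{q,p,0}(w,T)}&\le C(1+T^\alpha)\|f\|_{\bH^{\psi,\gamma}_{q,p}(w,T)},\label{est2}
\end{align}
where $C=C(\alpha,d,p,q,w,\kappa_1,\kappa_2,\delta,\omega)$. Conversely, if $2-2\omega/\pi\le\alpha<2$, then \eqref{MR} does not hold with $N$ independent of $T$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\nu_0\ne0$ be an isotropic L\'evy measure, unimodal if $d=1$. Let $\nu(dy)=a(y)\nu_0(dy)$ with $a$ measurable, even and $a\asymp1$. Let $b_0=0$, and let $Q$ be zero or positive definite. Then the solvability statement and the estimates of Theorem \ref{main} hold for all $\alpha\in(0,2)$, $p,q\in(1,\infty)$ and $w_2\in A_q(\bR)$, with $w_1=1$. If $\nu_0$ is unimodal, they hold for all $w_1\in A_p(\bR^d)$.
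\end{corollary}

\begin{proof}
The measure $\nu_0$ is a mixture of uniform distributions on spheres (if $d\ge2$) or on balls (if it is unimodal). For radius $1$, both distributions $\sigma$ satisfy $1-\check\sigma(\xi)\asymp1\wedge|\xi|^2$. Hence the exponent $\psi_0$ of $\nu_0$ satisfies
\begin{equation}\label{h0}
\psi_0(\xi)\asymp h_0(1/|\xi|),\qquad h_0(r):=\int(1\wedge|y|^2r^{-2})\,\nu_0(dy).
\end{equation}
If $d\ge2$, take $\beta_j\sigma_j=(\sup a)1_{S_j}\nu_0$. Then (a) holds with $\delta=1/2$, by the Fourier decay of the sphere. If $\nu_0=J(|y|)dy$, take $\sigma_j$ as in (c) and
$$
\beta_j=(\sup a)J(2^{j-1})|S_j|\le2^d(\sup a)\nu_0(S_{j-1}).
$$
In both cases $h(r)\le r^{-2}\tr Q+Ch_0(r)$, so Assumption \ref{A1} holds with $\omega=0$.
\end{proof}

\begin{example}
(i) Corollary \ref{cor} covers all operators in \cite{KP}. It also covers $J(r)=r^{-d}(\log(e+r^{-1}))^{-1}1_{r<1}$ and $J=1_{(0,1)}$, which are excluded there. For $d\ge2$ it covers the sum of the uniform distributions on the spheres of radii $2^{-k}$, $k\ge1$.

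(ii) The time independent operators of \cite{DR1} satisfy Assumptions \ref{A1} and \ref{A2}(b) with $\beta_j\sigma_j=1_{S_j}\nu$.

(iii) The weight $w_1$ cannot be kept for all isotropic measures. Let $d\ge2$ and let $\nu$ be the uniform distribution on the unit sphere, so that $(1-\cL)^{-1}\ge\nu/4$. Testing on the indicator of $\{||x|-1|<\eta\}$ with $\eta\to0$ shows that $(1-\cL)^{-1}$ is unbounded on $L_p(|x|^{-\tau})$ for $d-1<\tau<d$.
\end{example}

\begin{theorem}\label{sharp}
Let $d\ge1$, $p,q\in(1,\infty)$, $p\ne2$, and $\alpha\in(0,2)$.

(i) Let $T\in(0,\infty)$ and
$$
\cL u(x)=\sum_{i=1}^d\sum_{k=1}^\infty\big(u(x+e_i/k!)+u(x-e_i/k!)-2u(x)\big).
$$
Then \eqref{MR} holds for some $N$ if and only if $\alpha<\alpha_p$.

(ii) Let $\alpha>\alpha_p$, and let $\psi_0$ be the exponent of a pure jump isotropic unimodal L\'evy process with infinite L\'evy measure. The following are equivalent:
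\begin{itemize}
\item[(1)] every symmetric L\'evy operator with $\psi\asymp\psi_0$ satisfies \eqref{MR} with some $N$ independent of $T$;
\item[(2)] $\psi_0$, as a function of $|\xi|$, satisfies \eqref{wls}.
\end{itemize}
\end{theorem}

For instance, if $\alpha>\alpha_p$, the $T$-independent estimate holds for $-\log(1-\Delta)$ but fails for some symmetric operator with $\psi\asymp\log(1+|\xi|^2)$. We do not characterize the individual L\'evy measures for which the whole range $0<\alpha<2$ is available.

\section{Estimates of the averaged symbols}\label{sec3}

In Sections \ref{sec3} and \ref{sec4}, Assumptions \ref{A1} and \ref{A2} are in force and $\vartheta\in(0,\pi-\omega)$ is fixed. Constants may depend on $d,\kappa_1,\kappa_2,\delta,\omega,\vartheta$. Set $h(\infty):=0$. The function $h$ is nonincreasing and $r^2h(r)$ is nondecreasing. Since $\re\psi(\xi)\le2h(1/|\xi|)$ and $\omega<\pi/2$,
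\begin{equation}\label{upper}
|\psi(\xi)|\le Ch(1/|\xi|).
\end{equation}

Let $\Theta$ be the standard Gaussian density on $\bR^d$. Define
$$
\psi_r(\xi):=\int\psi(\xi+\eta/r)\Theta(\eta)\,d\eta\quad(0<r<\infty),\qquad\psi_\infty:=\psi .
$$

\begin{lemma}\label{lpsi}
(i) For $0<r\le\infty$, we have $\psi_r(\xi)\in\Sigma_\omega\cup\{0\}$ and
$$
\re\psi_r(\xi)\ge C^{-1}\big(h(r)+h(1/|\xi|)\big).
$$

(ii) For $r<\infty$ and $k\ge0$, we have $|D^k\psi_r(\xi)|\le C_kr^k(h(r)+h(1/|\xi|))$.

(iii) We have $-r\partial_r\psi_r=\check\mu_r$, where
$$
\mu_r:=2r^{-2}(\tr Q)\delta_0+r^{-2}|y|^2e^{-|y|^2/(2r^2)}\nu(dy).
$$
\end{lemma}

\begin{proof}
(i) The set $\Sigma_\omega\cup\{0\}$ is closed and convex. The set $\{\eta:\eta\cdot\xi\ge0,\ |\eta|\ge1\}$ has Gaussian measure at least $c(d)>0$, and on it $|\xi+\eta/r|\ge|\xi|\vee r^{-1}$. Now use Assumption \ref{A1}.

(ii) We have $|\xi+\eta/r|\le(1+|\eta|)(|\xi|\vee r^{-1})$. So \eqref{upper} gives
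$$
|\psi(\xi+\eta/r)|\le C(1+|\eta|)^2\big(h(r)+h(1/|\xi|)\big).
$$
Insert this in $D^k\psi_r(\xi)=(-r)^k\int\psi(\xi+\eta/r)D^k\Theta(\eta)d\eta$.

(iii) Differentiate the following identity, which comes from Fubini's theorem:
$$
\psi_r(\xi)=\xi\cdot Q\xi+\frac{\tr Q}{r^2}-ib_0\cdot\xi+\int\big(1-e^{i\xi\cdot y-|y|^2/(2r^2)}+i\xi\cdot y1_{|y|\le1}\big)\nu(dy).\qedhere
$$
\end{proof}

Fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. Call $(\lambda,a,b)$ \emph{admissible} if
$$
\lambda\in\Sigma_\vartheta,\qquad0<a<\infty,\qquad a\le b\le\infty,\qquad h(a)\le2(|\lambda|+h(b)).
$$
For such a triple, $L\ge1$ and $a\le r\le\infty$, define
$$
e_r^L(\xi):=\begin{cases}\chi(a\xi/L),&r\le b,\\ \chi(a\xi/L)(1-\chi(Lb\xi)),&r>b,\end{cases}
\qquad G_r^L(\xi):=\frac{h(a)\,e_r^L(\xi)}{\lambda+\psi_r(\xi)} .
$$
We use $G_r^L$ for the operator $G_r^L(D)$ too. Let $\cG_L$ be the set of these operators, over all admissible triples and all $r$.

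\begin{lemma}\label{lG}
We have $|G_r^L|\le C_L$, and $|D^kG_r^L|\le C_{k,L}r^k$ if $r<\infty$. Moreover,
\begin{equation}\label{tele}
G_r^L=e_r^L\Big(G_a^{2L}+\frac1{h(a)}\int_a^r\check\mu_t\,(G_t^{2L})^2\,\frac{dt}t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $H:=|\lambda|+h(r)+h(1/|\xi|)$ and $R_r:=(\lambda+\psi_r)^{-1}$. Since $\vartheta+\omega<\pi$, Lemma \ref{lpsi} gives $|R_r|\le C/H$ and, for $r<\infty$, $|D^kR_r|\le C_kr^k/H$.

If $r\le b$, then $h(r)\ge h(b)$. If $r>b$, then on the support of $e_r^L$ we have $h(1/|\xi|)\ge h(Lb)\ge L^{-2}h(b)$. In either case $H\ge h(a)/(2L^2)$ on that support. Also $|D^ke_r^L|\le C_{k,L}r^k$, because $a\le r$, and $b<r$ when the second factor is present. This proves the bounds.

By Lemma \ref{lpsi}(iii), $\partial_tR_t=R_t^2\check\mu_t/t$, and $R_t\to R_\infty$ pointwise. Hence $R_r=R_a+\int_a^rR_t^2\check\mu_t\,dt/t$. Multiply by $h(a)e_r^L$, and note that $e_t^{2L}=1$ on the support of $e_r^L$ for $a\le t\le r$.
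\end{proof}

Let $\cA_\rho$ be the probability density $c_d\rho^{-d}(1+|y|^2/\rho^2)^{-d}$, and put $\cA_\infty:=0$.

\begin{lemma}\label{lloc}
Let $G=G_r^L$ and $r\le\rho<\infty$. Then, with $s=2$,
\begin{equation}\label{loc}
\cA_\rho|Gf|^s\le C\cA_\rho|f|^s\quad\text{on }\bR^d,\qquad f\in L_2,
\end{equation}
where $C$ is uniform over $\cG_L$. The same is true for $s\in(1,2)$ if $\cG_L$ is uniformly bounded on $L_{s_0}$ for some $s_0\in(1,s)$.
\end{lemma}

\begin{proof}
After a dilation and a translation, we may assume that all derivatives of the symbol are bounded. We must then bound $G$ on $L_s((1+|y|^2)^{-d})$. Multiplication by the symbol and by its conjugate is bounded on each Sobolev space $W_2^k$. By Plancherel's theorem and duality, $G$ is bounded on $L_2((1+|y|^2)^{-k})$ for every integer $k\ge0$. By interpolation with change of measure \cite{SW}, this holds for every real $k\ge0$. For $s=2$ take $k=d$. For $s<2$ write $1/s=(1-\eta)/s_0+\eta/2$, take $k=2d/(\eta s)$, and interpolate with the bound on $L_{s_0}$.
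\end{proof}

\section{Estimation of the resolvent: a bootstrap approach}\label{sec4}

Let $X=L_p(w_1)$. A family of sublinear operators on $L_2$ is \emph{$\ell_2$-bounded on $X$} if
$$
\Big\|\Big(\sum_i|T_if_i|^2\Big)^{1/2}\Big\|_X\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_X
$$
for all finite choices of members $T_i$ and of $f_i\in L_2\cap X$. For linear operators this is equivalent to $R$-boundedness, by Khintchine's inequality.

\begin{theorem}\label{tres}
The family $\{\lambda(\lambda+\psi)^{-1}(D):\lambda\in\Sigma_\vartheta\}$ is $\ell_2$-bounded on $L_p$ for every $p\in(1,\infty)$. Under Assumption \ref{A2}(c), it is $\ell_2$-bounded on $L_p(w_1)$ for every $w_1\in A_p$.
\end{theorem}

We use the following standard facts.
\begin{itemize}
\item[(F1)] The $\ell_2$-bound of a sum or a countable union of families is at most the sum of the bounds. The property passes to compositions and to pointwise dominated families. It also passes to averages $f\mapsto\int|T_\tau f|\,m(d\tau)$ over measures $m$ of mass at most $1$; apply Minkowski's inequality to a product of such measures.
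\item[(F2)] Suppose a family of positive convolution operators has a maximal function bounded on $X$, and the reflected family has one bounded on $X^*$. Then the family is $\ell_\tau$-bounded on $X$ for $1\le\tau\le\infty$, by duality and interpolation. This applies to $\{\cA_\rho\}$ on $L_p(w_1)$ for $w_1\in A_p$.
\item[(F3)] If $w_1\in A_p$, then $w_1^\tau\in A_{\tilde p}$ for all $(\tau,\tilde p)$ near $(1,p)$; see \cite[Chapter 7]{Gr}.
\item[(F4)] \cite[Theorem A]{DRdF} Let $P_j$, $j\in\bZ$, be probability measures on $B_{2^{j+2}}$ with $|\check P_j(\xi)|\le K(2^j|\xi|)^{-\varepsilon}$. Then $f\mapsto\sup_jP_j|f|$ is bounded on $L_p$, $1<p<\infty$, with norm at most $C(d,p,K,\varepsilon)$.
\end{itemize}

Fix a probability density $\phi\in C_c^\infty(B_1)$ and put $\phi_j:=2^{-jd}\phi(2^{-j}\cdot)$. Let $\cP_j$ consist of $\phi_j$ together with
\begin{itemize}
\item the measure $\sigma_j$, in cases (a) and (c);
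\item the measures $2^{-\delta(j-k)/2}\phi_k*\sigma_j$ with $k<j$, in case (b).
\end{itemize}
Set $\cP:=\bigcup_j\cP_j$ and $\varepsilon:=\delta/4$.

\begin{lemma}\label{lP}
Each $P\in\cP_j$ has mass at most $1$, is carried by $B_{2^{j+1}}$, and satisfies $|\check P(\xi)|\le C(2^j|\xi|)^{-\varepsilon}$. The family $\cP$ is $\ell_2$-bounded on $L_p$, $1<p<\infty$, and in case (c) on $L_p(w_1)$ for $w_1\in A_p$.
\end{lemma}

\begin{proof}
In case (a) use (F4) and (F2). In case (c), $P\le C\cA_{2^j}$. In case (b) fix $n=j-k\ge1$. The measures $2^{-\varepsilon n}\phi_{j-n}*\sigma_j$ have symbols bounded by
$$
C2^{-\varepsilon n}(2^{j-n}|\xi|)^{-\varepsilon}=C(2^j|\xi|)^{-\varepsilon}.
$$
Adding $(1-2^{-\varepsilon n})\phi_j$ makes them probability measures. By (F4) and (F2), they are $\ell_2$-bounded uniformly in $n$. The members of $\cP$ carry a further factor $2^{-\varepsilon n}$, so we can sum over $n$.
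\end{proof}

\begin{lemma}\label{lpt}
Let $(\lambda,a,b)$ be admissible and $2^k\le a<2^{k+1}$. For $j\ge k$ there are $P_j\in\cP_j$ and functions $c_j\ge0$ such that
\begin{equation}\label{mass}
\int_a^\infty\sum_{j\ge k}c_j(t)(1+2^{-j}t)\frac{dt}t\le C
\end{equation}
and, for all $r\ge a$ and $f\in L_2$,
\begin{equation}\label{pt}
|G_r^Lf|\le C_L(1+\cA_b)\cA_a\Big(\cA_a|f|+\int_a^\infty\sum_{j\ge k}c_j(t)\,P_j\big|(G_t^{2L})^2f\big|\frac{dt}t\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|e_r^L(D)g|\le C_L(1+\cA_b)\cA_a|g|$. The symbol $G_a^{2L}$ is supported in $B_{4L/a}$, so Lemma \ref{lG} gives $|G_a^{2L}f|\le C_L\cA_a|f|$. By \eqref{tele}, it suffices to prove
\begin{equation}\label{dom}
\cA_a\mu_t\le Ch(a)\sum_{j\ge k}c_j(t)\,\cA_aP_j .
\end{equation}
With $\Omega(\tau):=\tau^2e^{-\tau^2/8}$,
$$
\mu_t\le2t^{-2}(\tr Q)\delta_0+\sum_{j}\beta_j\Omega(2^j/t)\sigma_j .
$$
For any probability measure $\sigma$ on $B_{2a}$, the kernels of $\cA_a\sigma$ and $\cA_a$ are comparable. The term with $\delta_0$ and the terms with $j\le k$ have total mass at most $2(a/t)^2h(a)$. They are therefore covered by $P_k:=\phi_k$ and $c_k(t):=(a/t)^2$.

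For $j>k$, put $c_j(t):=\beta_j'\,\Omega(2^j/t)/h(a)$, where
\begin{itemize}
\item $P_j:=\sigma_j$ and $\beta_j':=\beta_j$, in cases (a) and (c);
\item $P_j:=2^{-\delta(j-k)/2}\phi_k*\sigma_j$ and $\beta_j':=2^{\delta(j-k)/2}\beta_j$, in case (b).
\end{itemize}
Then \eqref{dom} holds. Moreover $\sum_{j>k}\beta_j'\le Ch(a)$; in case (b) this follows from $\beta_j\le h(2^j)\le C2^{-\delta(j-k)}h(a)$. Finally, \eqref{mass} follows from the convergence of
$$
\int_a^\infty\Big(\frac at\Big)^2\Big(1+\frac{2t}a\Big)\frac{dt}t\qquad\text{and}\qquad\int_0^\infty\Omega(\tau)(1+\tau^{-1})\frac{d\tau}\tau.\qedhere
$$
\end{proof}

\begin{proposition}\label{boot}
Let $s\in(1,2]$, $p_1\in(s,\infty)$ and $W\in A_{p_1/s}$. Suppose that \eqref{loc} holds with exponent $s$ for every $L$, and that $\cP$ is $\ell_2$-bounded on $L_{p_1}(W)$. Put
$$
X_\theta:=L_{p_\theta}(W^{\theta p_\theta/p_1}),\qquad\frac1{p_\theta}=\frac{1-\theta}2+\frac\theta{p_1}.
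$$
Then $\cG_L$ is $\ell_2$-bounded on $X_\theta$ for all $L\ge1$ and $\theta\in[0,1)$.
\end{proposition}

\begin{proof}
The spaces $X_\theta$ form a complex interpolation scale from $L_2$ to $L_{p_1}(W)$ \cite{SW}. Hence $\ell_2$-bounds of linear operators interpolate along it. In particular, $\{\cA_\rho\}$ is $\ell_2$-bounded on every $X_\theta$.

Let $\mathrm H(\theta)$ be the assertion that every $\cG_L$ is $\ell_2$-bounded on $X_\theta$. Lemma \ref{lG} and Plancherel's theorem give $\mathrm H(0)$. We claim that $\mathrm H(\theta)$ implies $\mathrm H(\theta')$, where
$$
\theta':=\theta+\tau(1-\theta),\qquad\tau:=\frac{\varepsilon(1-\theta)}{4d}\le\frac14 .
$$
The iterates of $\theta\mapsto\theta'$ increase to $1$, so the claim and interpolation prove the proposition.

Assume $\mathrm H(\theta)$ and fix $L$. Define $\Delta_{j,0}:=\phi_j$ and $\Delta_{j,l}:=\phi_{j-l}-\phi_{j-l+1}$ for $l\ge1$. Then $\sum_l\Delta_{j,l}$ converges strongly to the identity on $L_2$. For integers $l,n\ge0$, let $\mathcal T_{l,n}$ be the family of linear operators
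$$
f\mapsto P\Delta_{j,l}\big(\zeta\,(G_t^{2L})^2f\big).
$$
Here $P\in\cP_j$, $G_t^{2L}\in\cG_{2L}$, $2^n\le1+2^{-j}t<2^{n+1}$, and $\zeta$ is any measurable function with $|\zeta|\le1$.

\textbf{Step 1} (Decay on $X_\theta$). By Lemma \ref{lP}, for $l\ge1$ the symbol of $P\Delta_{j,l}$ is bounded by
$$
C(2^j|\xi|)^{-\varepsilon}(1\wedge2^{j-l}|\xi|)\le C2^{-l\varepsilon}.
$$
So these operators have $\ell_2$-bound $C2^{-l\varepsilon}$ on $X_0$, also for $l=0$. Their $\ell_2$-bound on $X_1$ is at most $C$, because $\phi_i\le C\cA_{2^i}$. By interpolation and $\mathrm H(\theta)$, the family $\mathcal T_{l,n}$ has $\ell_2$-bound $C2^{-l\varepsilon(1-\theta)}$ on $X_\theta$.

\textbf{Step 2} (Growth on $X_1$). Let $\rho:=t\vee2^j$, so that $\rho\le2^{j+n+1}$. The kernel of $P\Delta_{j,l}$ is supported in $B_{4\rho}$ and bounded by $C2^{(l-j)d}$. It is thus dominated by $C2^{(l+n)d}\cA_\rho$. By Jensen's inequality and two applications of \eqref{loc},
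$$
\big|P\Delta_{j,l}(\zeta(G_t^{2L})^2f)\big|\le C2^{(l+n)d}\big(\cA_\rho|f|^s\big)^{1/s}.
$$
By (F2), $\{\cA_\rho\}$ is $\ell_{2/s}$-bounded on $L_{p_1/s}(W)$. Hence $\mathcal T_{l,n}$ has $\ell_2$-bound $C2^{(l+n)d}$ on $X_1$.

\textbf{Step 3} (Conclusion). By Steps 1 and 2, the $\ell_2$-bound of $\mathcal T_{l,n}$ on $X_{\theta'}$ is at most
$$
C2^{-l\varepsilon(1-\theta)(1-\tau)+(l+n)d\tau}\le C2^{-l\varepsilon(1-\theta)/2+n/4}.
$$
Given $f$, we can choose $\zeta$ with $\zeta(G_t^{2L})^2f=|(G_t^{2L})^2f|$. Sum over $l$, multiply by $2^{-n}$, and take the union over $n$. It follows that the sublinear operators
$$
f\mapsto(1+2^{-j}t)^{-1}P\big|(G_t^{2L})^2f\big|,\qquad j\in\bZ,\quad P\in\cP_j,\quad G_t^{2L}\in\cG_{2L},\quad t<\infty,
$$
form an $\ell_2$-bounded family on $X_{\theta'}$. By \eqref{mass}, the integral in \eqref{pt} is a bounded multiple of an average of these operators. Now (F1) and \eqref{pt} give $\mathrm H(\theta')$.
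\end{proof}

\begin{proof}[Proof of Theorem \ref{tres}]
\textbf{Step 1} (The families $\cG_L$). Apply Proposition \ref{boot} with $s=2$, $W=1$ and arbitrary $p_1>2$. Its hypotheses hold by Lemmas \ref{lloc} and \ref{lP}. Thus $\cG_L$ is $\ell_2$-bounded on $L_p$ for $2\le p<\infty$. The transpose of a convolution operator is its conjugate under $x\mapsto-x$, so duality gives all $p\in(1,\infty)$. By Lemma \ref{lloc}, \eqref{loc} now holds for every $s\in(1,2]$.

Assume (c) and let $w_1\in A_p$. For $\theta<1$ close to $1$, define $p_1$ by $1/p=(1-\theta)/2+\theta/p_1$, and put $W:=w_1^{p_1/(\theta p)}$. By (F3), $W\in A_{p_1/s}$ and $p_1>s$ if $\theta$ and $s>1$ are close enough to $1$. Since $X_\theta=L_p(w_1)$, Proposition \ref{boot} shows that $\cG_L$ is $\ell_2$-bounded on $L_p(w_1)$.

\textbf{Step 2} (The case $Q\ne0$). Now $h$ is a decreasing bijection of $(0,\infty)$. Given $\lambda\in\Sigma_\vartheta$, define $r_n$ by $h(r_n)=2^n|\lambda|$ for $n\ge0$, so that $r_n\downarrow0$.

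Let $G_{(0)}\in\cG_1$ correspond to $(a,b,r)=(r_0,\infty,\infty)$. For $n\ge1$, let $G_{(n)}\in\cG_2$ correspond to $(a,b,r)=(r_n,r_{n-1},\infty)$. These choices are admissible. The cutoff in $G_{(n)}$ equals $1$ on $\{1/r_{n-1}\le|\xi|\le2/r_n\}$, which contains the support of $\chi(r_n\xi)-\chi(r_{n-1}\xi)$. Therefore
$$
\frac{|\lambda|}{\lambda+\psi(\xi)}=G_{(0)}(\xi)+\sum_{n\ge1}2^{-n}\big(\chi(r_n\xi)-\chi(r_{n-1}\xi)\big)G_{(n)}(\xi).
$$
Since $|\chi(rD)g|\le C\cA_r|g|$, the theorem follows from Step 1.

\textbf{Step 3} (The case $Q=0$). Replace $\psi$ by $\psi+\eta|\xi|^2$ with $\eta>0$. Both assumptions persist, with $\kappa_1\wedge d^{-1}$ in place of $\kappa_1$, the same $\kappa_2$ and $\delta$, and no larger $\omega$. So the bounds are uniform in $\eta$. Let $\eta\downarrow0$, and use convergence in $L_2$ and Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

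We first realize $\cL$ on $X=L_p(w_1)$ in case (c). For $u\in\cS$, the function $|\cL u|$ is bounded by a rapidly decreasing function plus $\sum_{j\ge1}\beta_j\sigma_j|u|$. This sum is at most $Ch(1)$ times the Hardy--Littlewood maximal function of $u$. Hence $\cL u\in X$.

By Theorem \ref{tres}, the operators $R(\lambda):=(\lambda+\psi)^{-1}(D)$ extend to $X$ and satisfy the resolvent identity there. For $u\in\cS$ we have $\lambda R(\lambda)u-u=R(\lambda)\cL u\to0$ as $\lambda\to+\infty$. Thus $\lambda R(\lambda)$ tends strongly to the identity. Consequently $R(\lambda)$ is the resolvent of a closed, densely defined extension of $\cL|_\cS$.

The next implication is well known (cf.\ \cite{Za,We}). We prove it in the form needed here.

\begin{proposition}\label{time}
Suppose $\{\lambda(\lambda-\cL)^{-1}:\lambda\in\Sigma_\vartheta\}$ is $R$-bounded on $X$ for some $\vartheta\in(\alpha\pi/2,\pi)$. Then the unique solvability statement of Theorem \ref{main} holds, together with \eqref{est1} and \eqref{est2}.
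\end{proposition}

\begin{proof}
The isometry $(1-\cL)^{\gamma/2}$ commutes with $\cL$ and $I^\alpha$, so we may take $\gamma=0$. For $\re z\ge0$, $z\ne0$, put $M(z):=z^\alpha(z^\alpha-\cL)^{-1}$.

\textbf{Step 1} (Existence and estimates). The families $M(z)$ and $zM'(z)=\alpha(M(z)-M(z)^2)$ are $R$-bounded. We use \cite[Theorem 1.1]{FHL}: if $X$ is a UMD space and $m(\tau)$, $\tau m'(\tau)$ ($\tau\ne0$) are $R$-bounded, then $m$ is a Fourier multiplier on $L_q(\bR,w_2dt;X)$ for all $w_2\in A_q$. This applies to $m(\tau)=M(i\tau)$.

Let $f\in C_c^\infty((0,T);X)$ have Laplace transform $\tilde f$. Define
$$
g(t):=\frac1{2\pi i}\int_{\re z=c}e^{zt}M(z)\tilde f(z)\,dz,\qquad u(t):=\frac1{2\pi i}\int_{\re z=1}e^{zt}z^{-\alpha}M(z)\tilde f(z)\,dz .
$$
By Cauchy's theorem, $g$ does not depend on $c\ge0$. Letting $c\to\infty$ shows that $g(t)=0$ for $t<0$. Taking $c=0$ gives $\|g\|_{\bL_{q,p}(w,T)}\le C\|f\|_{\bL_{q,p}(w,T)}$. Taking $c=1$, Fubini's theorem gives $u=I^\alpha g$. Since $\cL$ is closed and $z^{-\alpha}\cL M(z)=M(z)-1$, we have $\cL u=g-f$. This proves \eqref{est1}.

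On $(0,T)$, the norm $\|u(t)\|_X$ is at most $CT^\alpha$ times the maximal function of $1_{(0,T)}\|g\|_X$. This gives \eqref{est2}. General $f$ are handled by density.

\textbf{Step 2} (Uniqueness). Suppose $u=I^\alpha\cL u$ on $(0,T)$. Both $u$ and $\cL u$ belong to $L_1((0,T);X)$. Extend $u$ by zero. Then $v:=u-I^\alpha\cL u$ vanishes on $(0,T)$, and $e^{-t}v\in L_1((0,\infty);X)$. Taking Laplace transforms gives $\tilde u=M\tilde v$ for $\re z\ge1$.

Hence the entire function $e^{zT}\tilde u(z)=\int_0^Te^{z(T-t)}u(t)dt$ is bounded for $\re z\ge1$. It is clearly bounded for $\re z\le1$, and it tends to $0$ as $z\to-\infty$. By Liouville's theorem it vanishes, so $u=0$.
\end{proof}

If $\alpha<2-2\omega/\pi$, choose $\vartheta\in(\alpha\pi/2,\pi-\omega)$. Theorem \ref{tres} and Proposition \ref{time} then give the first part of Theorem \ref{main}. The converse rests on the next lemma.

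\begin{lemma}\label{lnec}
Let $\cL$ be any L\'evy operator, $1\le\alpha<2$ and $z_0\in\bC\setminus\{0\}$. Suppose that there are $g_n\in\cS$ and $t_n>0$ with
$$
\|g_n\|_p=1,\qquad\|\cL g_n+t_nz_0g_n\|_p=o(t_n).
$$
Assume either that \eqref{MR} holds with the same $N$ for all $T$, or that it holds for one $T$ and $t_n\to\infty$. Then
$$
|\arg z_0|\le\pi-\frac{\alpha\pi}2-\frac1N .
$$
\end{lemma}

\begin{proof}
Fix $\lambda_0$ with $|\lambda_0|=|z_0|$ and $|\arg\lambda_0|<\alpha\pi/2$. Put $\lambda=t_n\lambda_0$ and $z=\lambda^{1/\alpha}$, so that $\re z\asymp|z|$. Under either hypothesis we can choose $T=T_n$ with $|z|T\to\infty$. Let
$$
\varphi(t):=I^\alpha(\lambda e^{z\cdot})(t)=e^{zt}-\frac\lambda{\Gamma(\alpha)}\int_0^\infty(t+s)^{\alpha-1}e^{-zs}ds .
$$
The last term is $O((1+|z|t)^{\alpha-1})$. Hence $\|\varphi-e^{z\cdot}\|_{L_q(0,T)}=o(\|e^{z\cdot}\|_{L_q(0,T)})$. For $u=\varphi g_n$,
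$$
\partial_t^\alpha u=\lambda e^{zt}g_n,\qquad\partial_t^\alpha u-\cL u=\lambda(e^{zt}-\varphi)g_n+\varphi\,(\lambda-\cL)g_n .
$$
Insert these in \eqref{MR}, divide by $t_n\|e^{z\cdot}\|_{L_q(0,T)}$, and let $n\to\infty$. We get $|z_0|\le N|\lambda_0+z_0|$. So the angle between $-z_0$ and every such $\lambda_0$ is at least $1/N$, which is the assertion.
\end{proof}

Let $2-2\omega/\pi\le\alpha<2$, so that $\alpha>1$. Fix $\xi\ne0$ and $0\ne\Phi\in C_c^\infty$. Let $g_n$ be $e^{i\xi\cdot x}\Phi(x/n)$, normalized in $L_p$. Dominated convergence in the formula for $\cL$ gives $\|\cL g_n+\psi(\xi)g_n\|_p\to0$. If \eqref{MR} held uniformly in $T$, Lemma \ref{lnec} with $t_n=1$ would give $\omega\le\pi-\alpha\pi/2-1/N$. This contradiction completes the proof of Theorem \ref{main}.\qed

\section{Further discussions: proof of Theorem \ref{sharp}}

Write $\Lambda_ag(x):=g(x+ae_1)+g(x-ae_1)-2g(x)$. Then
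\begin{equation}\label{diff}
\|\Lambda_ag\|_p\le\min\{4\|g\|_p,\ a^2\|\partial_1^2g\|_p\}.
\end{equation}
The following lemma turns a point in the numerical range of the discrete Laplacian into an approximate eigenvalue.

\begin{lemma}\label{ltensor}
Let $p\ne2$ and $\vartheta<\arcsin|1-2/p|$. There exist $z_0\ne0$ with $|\arg z_0|>\vartheta$, an integer $M\ge2$, a constant $C$, and numbers $\eta_n\to0$ with the following property. Whenever $a_1,\dots,a_n>0$ satisfy $a_k\ge Ma_{k+1}$, there is $g\in C_c^\infty(\bR)$ such that
$$
\|g\|_p=1,\qquad\|g''\|_p\le Ca_n^{-2},\qquad\Big\|\sum_{k=1}^n\Lambda_{a_k}g+nz_0g\Big\|_p\le n\eta_n .
$$
\end{lemma}

\begin{proof}
\textbf{Step 1} (One factor). For $U\in\ell_p(\bZ)$ put
$$
BU(m):=2U(m)-U(m+1)-U(m-1),\qquad Z(U):=\sum_m BU(m)\,\overline{U(m)}\,|U(m)|^{p-2},
$$
where terms with $U(m)=0$ are omitted. Take $U(m)=e^{-\zeta|m|}$ with $\zeta=\tau(1+i\sqrt{p-1})$ and $\tau>0$. Then $\overline U|U|^{p-2}=e^{-\zeta'|m|}$ with $\zeta'=\tau(p-1-i\sqrt{p-1})$. Summation by parts gives
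$$
Z(U)=\frac{2(1-e^{-\zeta})(1-e^{-\zeta'})}{1-e^{-p\tau}} .
$$
As $\tau\downarrow0$, its argument tends to
$$
\arg(\zeta\zeta')=\arg\big(2\sqrt{p-1}+i(p-2)\big)=\arcsin(1-2/p).
$$
The map $Z$ is continuous on $\ell_p$. After truncating and normalizing, we obtain $U$ supported in some $[-m_0,m_0]$, $m_0\in\mathbb N$, such that $\|U\|_{\ell_p}=1$ and $z_0:=Z(U)\ne0$ has $|\arg z_0|>\vartheta$.

\textbf{Step 2} (Tensor powers). For $\mathbf m\in\bZ^n$ put $V(\mathbf m):=\prod_kU(m_k)$, and let $B_k$ be $B$ acting on $m_k$. We claim that
\begin{equation}\label{lln}
\Big\|\sum_kB_kV-nz_0V\Big\|_{\ell_p(\bZ^n)}=o(n).
\end{equation}
Where $V\ne0$, we have $\sum_kB_kV=V\sum_kF(m_k)$ with $F:=BU/U$. Under the probability $|V|^p$, the variables $F(m_k)$ are independent, identically distributed and bounded, with mean $z_0$. By the law of large numbers, this part of the norm in \eqref{lln} is $o(n)$.

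Where $V=0$, the term $B_kV$ can be nonzero only if $k$ is the unique index with $U(m_k)=0$. These terms have disjoint supports and norms at most $4$, so they contribute at most $4n^{1/p}$. This proves \eqref{lln}.

\textbf{Step 3} (Embedding in the line). Let $M:=4m_0+8$ and $x_{\mathbf m}:=\sum_km_ka_k$. Suppose $\mathbf m\ne\mathbf m'$ have entries of modulus at most $m_0+1$ and first differ at the index $k$. Then
$$
|x_{\mathbf m}-x_{\mathbf m'}|\ge a_k\Big(1-\frac{2m_0+2}{M-1}\Big)\ge\frac{a_n}2 .
$$
Take $\Phi\in C_c^\infty((-1/4,1/4))$ with $\|\Phi\|_p=1$, and set
$$
g(x):=a_n^{-1/p}\sum_{\mathbf m}V(\mathbf m)\,\Phi\Big(\frac{x-x_{\mathbf m}}{a_n}\Big).
$$
The function $-\Lambda_{a_k}g$ is given by the same formula with $B_kV$ in place of $V$. All the bumps involved have disjoint supports. So the lemma follows from \eqref{lln}.
\end{proof}

If $d\ge2$, we multiply $g(x^1)$ by a fixed $C_c^\infty$ function of the other variables with $L_p$ norm $1$. We keep the name $g$.

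\begin{proof}[Proof of Theorem \ref{sharp}(i)]
A symmetric L\'evy operator generates a symmetric contraction semigroup. By \cite[Theorem 1]{CD}, $-\cL$ has a bounded $H^\infty$-calculus on $L_p$ in every sector of angle greater than $\arcsin|1-2/p|$. By \cite[Theorem 5.3]{KW}, the family $\{\lambda(\lambda-\cL)^{-1}:\lambda\in\Sigma_\vartheta\}$ is then $R$-bounded for $\vartheta<\pi-\arcsin|1-2/p|$. So Proposition \ref{time} gives \eqref{MR} for $\alpha<\alpha_p$.

Suppose that \eqref{MR} holds for some $\alpha\ge\alpha_p$. Apply Lemma \ref{ltensor} with $\vartheta=\arcsin|1-2/p|-1/N$ and $a_k=1/(M+k)!$, $1\le k\le n$. Call the resulting function $g_n$.

By \eqref{diff}, the jumps $\pm e_1/k!$ with $k\le M$ or $k>M+n$ contribute $O(1)$ to $\|\cL g_n\|_p$. So do the jumps in the other directions. Thus $\|\cL g_n+nz_0g_n\|_p=o(n)$. Lemma \ref{lnec} yields
$$
|\arg z_0|\le\pi-\alpha\pi/2-1/N\le\vartheta,
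$$
which contradicts the choice of $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $\nu_0=J(|y|)dy$ and $\cL_0$ be the L\'evy measure and the operator of $\psi_0$. Let $h_0$ be as in \eqref{h0}.

Assume (2), and let $\psi\asymp\psi_0$ be real. Take $\beta_j\sigma_j=1_{S_j}\nu$. By the formula for $\psi_r$ in the proof of Lemma \ref{lpsi},
$$
h(r)\asymp\psi_r(0)\asymp(\psi_0)_r(0)\asymp h_0(r).
$$
So Assumptions \ref{A1} and \ref{A2}(b) hold with $\omega=0$, and Theorem \ref{main} gives (1).

Now assume that (2) fails. We construct an operator violating (1).

\textbf{Step 1} (Flat ranges of $h_0$). If $\inf_rh_0(r/n)/h_0(nr)>1$ for some $n$, iteration would give \eqref{wls}. Hence there are $\rho_n>0$ with
\begin{equation}\label{flat}
h_0(\rho_n/n)\le(1+1/n)\,h_0(n\rho_n).
\end{equation}
As $h_0$ is strictly decreasing, $(\rho_n)$ has no limit point in $(0,\infty)$. Along a subsequence, one of the following holds:
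\begin{equation}\label{alt}
\begin{aligned}
&\rho_n\downarrow0,&&h_0(\rho_n)\to\infty,&&\rho_n^2h_0(\rho_n)\to0;\\
&\rho_n\uparrow\infty,&&h_0(\rho_n)\to0,&&\rho_n^2h_0(\rho_n)\to\infty .
\end{aligned}
\end{equation}
For the last limit, fix $R\ge1$. For large $n$, \eqref{flat} gives
$$
2\rho_n^2h_0(\rho_n)\ge\rho_n^2h_0(\rho_n/R)\ge R^2h_0(1).
$$

Write $g^\rho:=\rho^{-d/p}g(\cdot/\rho)$. We claim that for each fixed $g\in C_c^\infty(\bR^d)$,
\begin{equation}\label{scalar}
\|\cL_0g^{\rho_n}+h_0(\rho_n)g^{\rho_n}\|_p=o(h_0(\rho_n)).
\end{equation}
Let $n\ge4$, $\rho=\rho_n$ and $E=\{|y|\le n\rho/2\}$. Comparing integrands and using \eqref{flat},
$$
\int_E(1\wedge|y|^2\rho^{-2})\,\nu_0(dy)\le\frac43\big(h_0(\rho/n)-h_0(n\rho)\big)\le\frac{2h_0(\rho)}n .
$$
By symmetry and Taylor's formula, the jumps in $E$ contribute $O(h_0(\rho)/n)$ to $\|\cL_0g^\rho\|_p$. Also $\nu_0(E^c)=(1+O(1/n))h_0(\rho)$. By monotonicity, $J\le C(n\rho)^{-d}h_0(\rho)$ on $E^c$. Young's inequality then gives
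$$
\|(1_{E^c}\nu_0)g^\rho\|_p\le\|1_{E^c}J\|_p\,\|g^\rho\|_1\le Cn^{-d(1-1/p)}h_0(\rho)\|g\|_1 .
$$
This proves \eqref{scalar}.

\textbf{Step 2} (The operator). Apply Lemma \ref{ltensor} with $\vartheta=\pi-\alpha\pi/2$, which is allowed since $\alpha>\alpha_p$. Fix $K>0$ so large that $|\arg(1+Kz_0)|>\vartheta$. Let $g_m$ be the function given by the lemma for $a_k=M^{-k}$, $1\le k\le m$.

By \eqref{alt} and \eqref{scalar}, we can choose a subsequence $r_1,r_2,\dots$ of $(\rho_n)$, one term at a time, so that
\begin{gather}
\|\cL_0g_m^{r_m}+h_0(r_m)g_m^{r_m}\|_p\le h_0(r_m)/m,\label{c1}\\
h_0(r_l)\min\{1,(M^mr_l/r_m)^2\}\le2^{-(l\vee m)}h_0(r_m)\qquad(l\ne m).\label{c2}
\end{gather}
Define
$$
\cL:=\cL_0+\sum_{l\ge1}\cL_l,\qquad\cL_l:=\frac{Kh_0(r_l)}l\sum_{k=1}^l\Lambda_{r_lM^{-k}} .
$$
For $r>0$, apply \eqref{c2} with $r_m$ the smallest term that is at least $r$, and then with $r_m$ the largest term below $r$, whenever these exist. This gives
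$$
\sum_{r_l\ge r}h_0(r_l)\le2h_0(r),\qquad\sum_{r_l<r}r_l^2h_0(r_l)\le2r^2h_0(r).
$$
Hence $\cL$ is a symmetric L\'evy operator, and
$$
\psi_0(\xi)\le\psi(\xi)\le\psi_0(\xi)+CKh_0(1/|\xi|).
$$
By \eqref{h0}, $\psi\asymp\psi_0$.

\textbf{Step 3} (Failure of the estimate). By Lemma \ref{ltensor} and a dilation,
$$
\|\cL_mg_m^{r_m}+Kz_0h_0(r_m)g_m^{r_m}\|_p\le K\eta_mh_0(r_m).
$$
By \eqref{diff} and \eqref{c2},
$$
\sum_{l\ge1,\ l\ne m}\|\cL_lg_m^{r_m}\|_p\le CKm2^{-m}h_0(r_m).
$$
Together with \eqref{c1}, these bounds give
$$
\|\cL g_m^{r_m}+h_0(r_m)(1+Kz_0)g_m^{r_m}\|_p=o(h_0(r_m)).
$$
Since $|\arg(1+Kz_0)|>\pi-\alpha\pi/2$, Lemma \ref{lnec} shows that \eqref{MR} cannot hold uniformly in $T$. The theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Blunck, P. C. Kunstmann, Calder\'on--Zygmund theory for non-integral operators and the $H^\infty$ functional calculus, Rev. Mat. Iberoam. 19 (2003).

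\bibitem{CD} A. Carbonaro, O. Dragi\v cevi\'c, Functional calculus for generators of symmetric contraction semigroups, Duke Math. J. 166 (2017).

\bibitem{CKP} J.-H. Choi, J. Kang, D. Park, Stable-like operators related to Bernstein functions in weighted Lebesgue spaces: boundedness, regularity, embedding, and martingale problem, arXiv:2611.29391.

\bibitem{CKPS} J.-H. Choi, J. Kang, D. Park, J. Seo, A regularity theory for evolution equations with space-time anisotropic non-local operators in mixed-norm Sobolev spaces, arXiv:2505.00984.

\bibitem{DL} H. Dong, Y. Liu, Weighted mixed norm estimates for fractional wave equations with VMO coefficients, arXiv:2102.01136.

\bibitem{DR1} H. Dong, J. Ryu, $L_p$-estimates for nonlocal equations with general L\'evy measures, arXiv:2512.24704.

\bibitem{DR2} H. Dong, J. Ryu, Weighted mixed-norm estimates for fractional parabolic equations with space-time nonlocal operators, arXiv:2608.24285.

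\bibitem{DRdF} J. Duoandikoetxea, J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, Invent. Math. 84 (1986).

\bibitem{FHL} S. Fackler, T. Hyt\"onen, N. Lindemulder, Weighted estimates for operator-valued Fourier multipliers, Collect. Math. 71 (2020); arXiv:1810.00172.

\bibitem{GMMST} J. Garc\'ia-Cuerva, G. Mauceri, S. Meda, P. Sj\"ogren, J. L. Torrea, Functional calculus for the Ornstein--Uhlenbeck operator, J. Funct. Anal. 183 (2001).

\bibitem{Gr} L. Grafakos, Classical Fourier Analysis, 3rd ed., Springer, 2014.

\bibitem{HKP} B.-S. Han, K.-H. Kim, D. Park, Weighted $L_q(L_p)$-estimate with Muckenhoupt weights for the diffusion-wave equations with time-fractional derivatives, arXiv:1911.07437.

\bibitem{HP} M. Hieber, J. Pr\"uss, Functional calculi for linear operators in vector-valued $L^p$-spaces via the transference principle, Adv. Differential Equations 3 (1998).

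\bibitem{KW} N. J. Kalton, L. Weis, The $H^\infty$-calculus and sums of closed operators, Math. Ann. 321 (2001).

\bibitem{KP} J. Kang, D. Park, An $L_q(L_p)$-theory for space-time non-local equations generated by L\'evy processes with low intensity of small jumps, arXiv:2110.01800.

\bibitem{KP2} J. Kang, D. Park, An $L_q(L_p)$-regularity theory for parabolic equations with integro-differential operators having low intensity kernels, arXiv:2310.08871.

\bibitem{KKL} I. Kim, K.-H. Kim, S. Lim, An $L_q(L_p)$-theory for the time fractional evolution equations with variable coefficients, Adv. Math. 306 (2017).

\bibitem{KPR} K.-H. Kim, D. Park, J. Ryu, An $L_q(L_p)$-theory for diffusion equations with space-time nonlocal operators, arXiv:2012.08118.

\bibitem{LP} V. A. Liskevich, M. A. Perelmuter, Analyticity of submarkovian semigroups, Proc. Amer. Math. Soc. 123 (1995).

\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, Rend. Circ. Mat. Palermo (2), Suppl. 1 (1981).

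\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Differentiation in lacunary directions, Proc. Natl. Acad. Sci. USA 75 (1978).

\bibitem{Pr} J. Pr\"uss, Evolutionary Integral Equations and Applications, Birkh\"auser, 1993.

\bibitem{SW} E. M. Stein, G. Weiss, Interpolation of operators with change of measures, Trans. Amer. Math. Soc. 87 (1958).

\bibitem{We} L. Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, Math. Ann. 319 (2001).

\bibitem{YZ} Y. Z. Yang, Y. Zhou, Muckenhoupt-weighted $L_q(L_p)$ boundedness for time-space fractional nonlocal operators, arXiv:2507.01890.

\bibitem{Za} R. Zacher, Maximal regularity of type $L_p$ for abstract parabolic Volterra equations, J. Evol. Equ. 5 (2005).

\bibitem{Zf} M. Zafran, The spectra of multiplier transformations on the $L_p$ spaces, Ann. of Math. 103 (1976).

\end{thebibliography}

\end{document}
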